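\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\eps}{\varepsilon}

\title{On the Uncomputability of Limit Probabilities\\ of Regular Sets of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that a random infinite tree satisfies a sentence of monadic second-order logic is known to be an algebraic number, computable from the sentence.
We determine what happens when the tree is cut at height $n$ and $n$ tends to infinity.
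In this limit finite automata become as powerful as Turing machines: every decidable property of trees has the same lower and upper limit probabilities as some regular property, simultaneously for all biases of the labels.
In particular, the limit probabilities are exactly the limit-computable reals in $[0,1]$, and the almost-sure theory is $\Pi^0_3$-complete.
The construction works for every leafless Galton--Watson process that branches at all.
It also shows that comparing the extinction times of two subcritical multi-type branching processes is undecidable.
\end{abstract}

\section{Introduction}

Monadic second-order logic (MSO) over trees has so far combined well with probability.
After results for restricted classes of automata~\cite{CDK,MM,PS}, Niwiński, Parys, and Skrzypczak~\cite{NPS} proved a probabilistic version of the Rabin tree theorem.
It says that the probability of an MSO sentence in a randomly labelled infinite binary tree is an algebraic number, and that this number can be computed.
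The same holds for trees generated by branching processes with rational probabilities.

An infinite random tree is the limit of its first $n$ generations.
This suggests a second question, in the style of the classical limit laws of finite model theory.

\begin{problem}\label{problem}
Given an MSO sentence, describe the limit behaviour of the probability that it holds in a random tree cut at height $n$.
\end{problem}

The known results point to a tame answer.
For random words the question reduces to finite Markov chains, and the probabilities approach a periodic sequence~\cite{Lynch}.
For uniformly random trees of a given \emph{size} there are the limit laws of Woods~\cite{Woods} and McColm~\cite{McColm}.
Random recursive trees obey an MSO zero-one law~\cite{MZ}, and first-order probabilities on Poisson Galton--Watson trees depend smoothly on the parameter~\cite{PoS}.

We show that the answer to Problem~\ref{problem} is the opposite: computability is the only constraint on the lower and upper limits.

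An \emph{offspring law} is a probability distribution $\pi$ on $\{1,2,\ldots\}$.
Let $T_n$ be the ordered Galton--Watson tree with law $\pi$, cut at height $n$.
Each node is independently labelled $1$ with probability $p$, and $0$ otherwise.
We write $P_n(\varphi)$ for the probability that $T_n$ satisfies $\varphi$.
The basic example is $\pi(2)=1$ and $p=\frac12$, that is, the complete binary tree with the coin-flipping measure.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$ be rational, and let $f_0,f_1,\ldots$ be a computable sequence of polynomials with rational coefficients, each mapping $[0,1]$ into itself.
From $\beta$ and a program for this sequence one can compute an MSO sentence $\varphi$ such that
\[
\liminf_{n\to\infty}P_n(\varphi)=\liminf_{k\to\infty}f_k(p)
\qquad\text{and}\qquad
\limsup_{n\to\infty}P_n(\varphi)=\limsup_{k\to\infty}f_k(p)
\]
for every offspring law $\pi$ with $\pi(1)\le\beta$ and every $p\in(0,1)$.
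\end{theorem}

The only law not covered is $\pi(1)=1$, which is the tame case of words.
If $\pi$ has finite support and rational values, then $(P_n(\varphi))_n$ is itself a computable sequence of polynomials in $p$.
For such laws the theorem therefore characterises the possible lower and upper limits exactly.

Recall that a real number is \emph{limit-computable} if it is the limit of a computable sequence of rationals.

\begin{corollary}\label{cor:logic}
Fix an offspring law with finite support, rational values, and $\pi(1)<1$.
\begin{enumerate}
\item For every decidable set $K$ of finite trees there is an MSO sentence $\varphi$ such that, for all $p\in(0,1)$, the sequences $P_n(\varphi)$ and $\prob(T_n\in K)$ have the same lower limit and the same upper limit.
\end{enumerate}
Fix also a rational $p\in(0,1)$.
\begin{enumerate}\setcounter{enumi}{1}
\item The limits of convergent sequences $(P_n(\varphi))_n$ are exactly the limit-computable reals in $[0,1]$.
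\item The set of sentences whose probability converges is $\Pi^0_3$-complete, and so is the set of sentences whose probability converges to $1$.
\item No decidable set separates the sentences with limit probability $0$ from those with limit probability $1$.
\end{enumerate}
\end{corollary}

Thus $1/e$ and Chaitin's halting probability are both limit probabilities of regular tree languages.
The dependence on $p$ is equally unconstrained.
Applying Theorem~\ref{thm:main} to polynomial approximations of $\max(0,1-k\cdot\mathrm{dist}(p,C))$, where $C$ is the Cantor set, gives one sentence whose limit probability is $1$ for $p\in C$ and $0$ for all other $p\in(0,1)$.

The construction also has a consequence that does not mention logic.

\begin{theorem}\label{thm:extinction}
The following problem is undecidable.
The input is a subcritical multi-type branching process, with finitely many rules and rational probabilities, and two of its types $A$, $B$.
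The question is whether, for every $n$, extinction by generation $n$ is at least as likely from $A$ as from $B$.
\end{theorem}

When every individual has at most one child, this is an instance of the positivity problem for linear recurrences, whose decidability is, to our knowledge, open~\cite{OW}.

Undecidability of limit probabilities is familiar for richer random structures, starting with the work of Kaufmann and Shelah~\cite{KS}.
There one interprets a large piece of arithmetic inside a typical structure.
That route is closed for trees, whose MSO theory is decidable.
In our proof the computation is carried out by the \emph{distribution} of the state of an automaton, as the height grows.

This amounts to simulating a machine by iterating a polynomial map of a compact cube, and several ingredients come from the literature on analogue computation.
The use of two registers with alternating gates is due to Branicky~\cite{Branicky}.
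Graça, Campagnolo, and Buescu~\cite{GCB} combined it with error correction for polynomial differential equations on unbounded domains.
Cardona, Miranda, and Peralta-Salas~\cite{CMP}, prompted by a conjecture of Moore~\cite{Moore}, obtained Turing-complete polynomial vector fields on spheres.
Their compactification rescales continuous time, which we cannot do.
We use instead a clock that slows down along a heteroclinic cycle, a phenomenon known from the examples of May and Leonard~\cite{ML} and Zakharevich~\cite{Zakh}.
Realising polynomials by independent coins is the basic idea of Bernoulli factories~\cite{KO}, and amplification by majority goes back to von Neumann~\cite{vN}.

Our result does not enlarge the class of problems solved in~\cite{NPS}.
It shows that the frontier of decidability lies immediately next to their theorem, with the same logic and the same measure.

\section{Basic concepts}

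\subsection*{Trees and logic}

Trees are rooted, ordered, and labelled by $\{0,1\}$.
MSO formulae may use the labels, the child relation, and the order of siblings.
Since offspring laws give no mass to $0$, all leaves of $T_n$ have depth $n$.
The \emph{height} of a node is its distance to the leaves below it.

\subsection*{Coin systems}

Put $\Sel(G,B,B')=GB+(1-G)B'$.
The \emph{coin polynomials} form the least class that contains $0$, $1$, and the variables, and is closed under $\Sel$.
This class is closed under products and under $B\mapsto1-B$, and its members map the unit cube into $[0,1]$.
We shall use the coin polynomials
\begin{align*}
2x(1-x)&=\Sel(x,1-x,x),\\
x^2+2x(1-x)u&=\Sel\big(u,1-(1-x)^2,x^2\big),
\end{align*}
and $\Maj(x)=3x^2-2x^3$, which is the second one for $u=x$.

Replace each \emph{occurrence} of a variable by a fresh random bit, and read $\Sel$ as if-then-else. This gives the following.

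\begin{fact}\label{fact:bits}
A coin polynomial is the expectation of a Boolean function of finitely many independent bits, where the expectation of each bit is one of the variables.\qed
\end{fact}

A \emph{coin system} has a finite vector of variables $\xi$, a vector $I(p)$ of \emph{initial} coin polynomials, and a vector $F(\xi,p)$ of \emph{update} coin polynomials.
Its \emph{orbit} with parameter $p$ and \emph{laziness} $\lambda$ is
\begin{equation}\label{eq:orbit}
\xi(0)=I(p),\qquad \xi(t+1)=\lambda\,\xi(t)+(1-\lambda)\,F(\xi(t),p).
\end{equation}
We always assume that $0<p<1$ and $0\le\lambda\le\frac1{64}$.
Laziness accounts for places where the tree branches too little.
A reader interested only in the binary tree may take $\lambda=0$.

\subsection*{Programs}

A \emph{program} is a deterministic counter machine with three extra \emph{data registers} $(o,y,z)$.
The counters start at zero and the data registers at $(0,1,1)$.
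Each control state carries one instruction.
This is an increment, a decrement, a zero test with two distinct successor states, or one of five \emph{data instructions}:
\begin{gather*}
z:=pz,\qquad z:=(1-p)z,\qquad z:=z/2,\\
(y,z):=\big(y(1-z),1\big),\qquad (o,y,z):=(y,1,1).
\end{gather*}
The last one is called \emph{print}.
We require that a program runs forever and never decrements a zero counter.

The data registers do not influence the control flow.
Since counter machines are universal~\cite{Minsky}, from any computable infinite sequence of data instructions one obtains effectively a program whose data instructions are executed in exactly this order.

\section{Computing with distributions}

Consider a nondeterministic automaton on the binary tree.
The distribution of the set of states from which it accepts $T_n$ is obtained by iterating a quadratic map, which is monotone in the stochastic order.
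The method of~\cite{NPS} arranges that such maps are iterated only along increasing or decreasing orbits.
The limits are then extremal fixed points, definable in the ordered field of reals.
In Problem~\ref{problem} the starting point is dictated by the leaves, and the orbit need not be monotone.
The next lemma shows how much freedom this leaves.

\begin{lemma}\label{lem:realise}
Given a coin system with a distinguished variable $o$, and a rational $\beta\in(0,1)$, one can compute a number $d$ and an MSO sentence $\varphi$ with the following property.
For every offspring law with $\pi(1)\le\beta$ there is $\lambda\le\frac1{64}$ such that, for all $p$ and all $n\ge d$, the orbit~\eqref{eq:orbit} satisfies
\[P_n(\varphi)=o\big(\lfloor n/d\rfloor-1\big).\]
\end{lemma}

\begin{proof}
Represent all initial and update polynomials by Boolean functions as in Fact~\ref{fact:bits}, each with at most $N$ arguments, where $N\ge1$.
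Choose $d\ge N$ such that a binomial variable with parameters $d$ and $1-\beta$ is smaller than $N$ with probability at most $\frac1{64}$.

Let $\lambda$ be the probability that generation $d$ has fewer than $N$ nodes.
Each of the first $d$ nodes of the leftmost branch has, independently and with probability at least $1-\beta$, a second child.
Each such child contributes a different node to generation $d$.
Hence $\lambda\le\frac1{64}$.

Call a node \emph{marked} if its height is a positive multiple of $d$.
We assign to each marked node one bit for every variable of the system.
Arguments of expectation $p$ are read from the labels of distinct nodes among the first $d$ nodes of its leftmost branch.
\begin{itemize}
\item At height $d$, apply the initial Boolean functions.
\item At a greater height, if the node has at least $N$ descendants at distance $d$, apply the update Boolean functions.
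If the $i$-th argument of such a function should have expectation $\xi_k$, read the $\xi_k$-bit of the $i$-th of these descendants.
\item If there are fewer than $N$ such descendants, copy all bits of the first one.
\end{itemize}
Given the first $d$ generations below a node, the subtrees at distance $d$ are independent and identically distributed, and they are independent of the labels above them.
So the arguments of each single Boolean function are independent.
Different bits of one node may be correlated, but no function reads two of them.
By induction, the bits of a node of height $(t+1)d$ have expectations $\xi(t)$.

The set of marked nodes is MSO-definable, by counting modulo $d$ along the leftmost path to a leaf.
The three rules are then first-order conditions on one set variable for each variable of the system, and they determine all the bits.
The sentence $\varphi$ says that there are sets obeying the rules such that the first marked node of the leftmost branch has $o$-bit $1$.
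The subtree of this node is distributed as $T_{d\lfloor n/d\rfloor}$.
\end{proof}

\subsection*{Overview of the proof}

It remains to make a coin system run a program.
A polynomial cannot perform our zero tests exactly, and their results have to be amplified for longer and longer as the counters are used.
Section~\ref{sec:clock} builds a clock that provides this time, and whose signals become ever more accurate.
Section~\ref{sec:sim} uses it to execute one instruction per revolution, with summable errors.
We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:logic} in Section~\ref{sec:limits}, and Theorem~\ref{thm:extinction} in Section~\ref{sec:branching}.

\section{The clock}\label{sec:clock}

\subsection{A ring of eight cells}

The clock has variables $x_0,\ldots,x_7$, called \emph{cells}, with indices read modulo $8$.
The \emph{input} of cell $i$ is $u_i=x_{i-1}$ for $1\le i\le7$, and $u_0=1-x_7$.
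The update polynomial of $x_i$ is
\[x_i^2+2x_i(1-x_i)u_i.\]
In words, a cell takes the majority of two samples of itself and one sample of its input.
The rule commutes with complementing both $x_i$ and $u_i$.

Put $\theta=p(1-p)\le\frac14$.
Every cell starts at $\delta_0=\theta^K$, for an integer $K\ge3$ fixed later.
Let $\delta_r=2^{-r}\delta_0$, so that $\delta_r\le\frac1{64}$.
All cells stay in the open interval $(0,1)$, since the next value of $x_i$ lies between $x_i^2$ and $1-(1-x_i)^2$.

The cells will switch one after another.
Define the \emph{nominal values} $\bar x^r\in\{0,1\}^8$ by taking $\bar x^0=0$ and obtaining $\bar x^{r+1}$ from $\bar x^r$ by flipping cell $r$.
In $\bar x^r$, cell $r$ is the only one that differs from its input.
Put $t_0=0$, and let $t_{r+1}$ be the first time after $t_r$ at which $|x_r-\bar x^r_r|>\frac12$.
\emph{Stage $r$} consists of the times $t_r\le t<t_{r+1}$.
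The \emph{error} of cell $i$ in this stage is $e_i=|x_i-\bar x_i^r|$.

\begin{lemma}\label{lem:clock}
Every stage $r$ is finite and has more than $\log_2(1/\delta_r)-1$ steps.
For each cell $i\notin\{r-1,r,r+1\}$, the error is at most $\delta_r$ throughout the stage, and its sum over the stage is at most $2\delta_r$.
\end{lemma}

\begin{proof}
We prove also, by induction on $r$, that at time $t_r$
\begin{equation}\label{eq:inv}
e_{r-1}<\tfrac12\qquad\text{and}\qquad e_i\le\delta_r\quad\text{for } i\ne r-1 .
\end{equation}
This is clear for $r=0$.
During stage $r$ the errors at the next step are
\begin{align}
e_i'&=e_i\Big(\lambda+(1-\lambda)\big(e_i+2(1-e_i)e_{i-1}\big)\Big)&&\text{for }i\ne r,\label{eq:stable}\\
e_r'&=e_r+(1-\lambda)\,e_r(1-e_r)(1-2e_{r-1}).\label{eq:active}
\end{align}
If $e_{i-1}\le\frac12$, then~\eqref{eq:stable} gives $e_i'\le e_i$.
So all errors are at most $\frac12$ during the stage, and none except $e_r$ increases, up to and including time $t_{r+1}$.

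By~\eqref{eq:active}, at each step $e_r$ grows by at least the positive constant
\[\tfrac12(1-\lambda)\,e_r(t_r)\big(1-2e_{r-1}(t_r)\big).\]
Hence the stage has a finite length $L$.
Since $e_r$ at most doubles at each step, $2^L\delta_r>\frac12$.
This is the required lower bound on $L$, and it gives $L>5$.

The factor multiplying $e_i$ in~\eqref{eq:stable} is at most $\lambda+e_i+2e_{i-1}$.
For $i\notin\{r-1,r,r+1\}$, both $e_i$ and $e_{i-1}$ stay at most $\delta_r$, so $e_i$ at least halves at each step.
This proves the second assertion of the lemma.

It remains to check~\eqref{eq:inv} at time $t_{r+1}$.
The cells just considered have error at most $\delta_r/2$.
So does cell $r+1$, whose error at least halves in the first step and does not increase afterwards.
For cell $r-1$ the factor is at most $e_{r-1}+\frac3{64}$.
Its errors after one, two, and three steps are thus below $0.28$, $0.1$, and $2^{-5}$, and from then on they at least halve.
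Its final error is at most $2^{-L-2}<\delta_r/2$.
Finally, the nominal value of cell $r$ flips, so its new error is below $\frac12$.
\end{proof}

\subsection{Gates and a fair coin}

We define two \emph{gates}, which are the coin polynomials
\[g=x_1(1-x_5),\qquad h=(1-x_1)x_5 .\]
We also add a variable $c$, with initial value $2\theta$ and update $2c(1-c)$.
It will serve as an almost fair coin, whatever the value of $p$.

\emph{Round $j$} consists of the stages $16j,\ldots,16j+15$, which we call its \emph{phases} $0,\ldots,15$.

\begin{lemma}\label{lem:gates}
Consider round $j$, and put $\delta=\delta_{16j}$ and $\ell=\log_2(1/\delta)-1$.
\begin{enumerate}
\item[(a)] Every phase has more than $\ell$ steps, and $4^{-\ell}=4\delta^2\le\delta$.
\item[(b)] The sum of $h$ over phases $0$--$7$ is at most $16\delta$. So is the sum of $g$ over phases $8$--$15$.
\item[(c)] We have $g\ge1-2\delta$ in phase $3$, $g\le\delta$ in phase $7$, and $h\ge1-2\delta$ in phase $11$.
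\item[(d)] From phase $3$ on, $|c-\frac12|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is immediate from Lemma~\ref{lem:clock}.
The error bounds of that lemma apply to cells $1$ and $5$ in the following phases.
\begin{center}
\begin{tabular}{c|c|c}
cell&nominal value $0$&nominal value $1$\\\hline
$x_1$&phases $11$--$15$&phases $3$--$7$\\
$x_5$&phases $0$--$3$&phases $7$--$11$
\end{tabular}
\end{center}
Items (b) and (c) follow from this table.

For (d), put $\sigma=1-2c\in[0,1)$.
Its next value is $\lambda\sigma+(1-\lambda)\sigma^2$, so at each step $\sigma/(1-\sigma)$ is multiplied by
\[\frac{\lambda+(1-\lambda)\sigma}{1+(1-\lambda)\sigma}\le\frac1{2-\lambda}\le4^{-1/3}.\]
Initially $\sigma/(1-\sigma)\le1/(4\theta)$.
More than $3\ell$ steps precede phase $3$, so from then on $\sigma\le4^{-\ell}/(4\theta)=\delta^2/\theta\le\delta$.
\end{proof}

\section{Running a program}\label{sec:sim}

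Fix a program for the whole of this section.

\subsection{The system}

We encode a configuration by a vector $v$ with entries in $[0,1]$.
It has one \emph{control coordinate} for each control state, equal to $1$ for the current state and to $0$ for the others.
The remaining coordinates are called \emph{numerical}.
They are $o$, $y$, $z$, and two coordinates for each counter:
\[a=2^{-(\text{number of increments so far})},\qquad b=2^{-(\text{number of decrements so far})}.\]
The counter is zero when $a=b$, and otherwise $a\le b/2$.
Consider the coin polynomial $\Sel\big(c,a,1-(1-c^2)b\big)$.
At $c=\frac12$ it equals
\begin{equation}\label{eq:test}
\tau=\tfrac12+\tfrac12\big(a-\tfrac34b\big),
\end{equation}
which is above $\frac12$ if the counter is zero, and below $\frac12$ otherwise.

For each control state we describe the next configuration by coin polynomials in $v$, $p$, $c$.
Halving is multiplication by $c$.
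The new control coordinates are constants, except that a zero test assigns the above polynomial and its complement to its two successor states.
We select the description belonging to the current state by nested applications of $\Sel$ to the control coordinates.
The result is a single vector $R(v,p,c)$ of coin polynomials.
One step of the program is obtained by evaluating $R(v,p,\frac12)$ and then \emph{rounding}, that is, replacing each control coordinate by the nearer of $0$ and $1$.

Compute an integer $\Lambda\ge1$ such that $R$ is $\Lambda$-Lipschitz on the unit cube in the maximum norm.
Fix $K\ge3$ with $4^{-K}\le2^{-51}\Lambda^{-3}$.
For every $p$ we then have
\begin{equation}\label{eq:delta}
\delta_{16j}\le2^{-16j-51}\Lambda^{-3}.
\end{equation}

Our coin system consists of the clock, the variable $c$, and two vectors $v$, $w$.
Both vectors start at the initial configuration, whose entries are $0$ and $1$.
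Their updates are
\begin{equation}\label{eq:system}
v\mapsto(1-h)\,v+h\,w,\qquad w\mapsto(1-g)\,M(w)+g\,R(v,p,c),
\end{equation}
where $M$ applies $\Maj$ to the control coordinates and keeps the numerical ones.
In each round, $w$ receives the next configuration while $g$ is open, is rounded by $M$ while both gates are closed, and is copied to $v$ while $h$ is open.
The distinguished variable $o$ is the $o$-coordinate of $v$.

\subsection{One round}

Put $\eps_j=2^{-9}4^{-j}$ and $\kappa_j=\eps_j/(2\Lambda)$.

\begin{lemma}\label{lem:round}
Suppose that at the start of round $j$ every control coordinate of $v$ is within $\kappa_j$ of $0$ or $1$.
Let $\hat v$ be the rounding of $v$ at that time, and let $u=R(\hat v,p,\frac12)$.
Suppose that every control coordinate of $u$ is at distance at least $2^{-j-4}$ from $\frac12$, and let $\hat u$ be the rounding of $u$.

Then, at the start of round $j+1$, the control coordinates of $v$ are within $\kappa_{j+1}$ of those of $\hat u$, and the numerical ones are within $\eps_j$.
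Throughout round $j$, each numerical coordinate of $v$ is within $\eps_j$ of the interval between the corresponding coordinates of $\hat v$ and $\hat u$.
\end{lemma}

\begin{proof}
Let $\delta$ and $\ell$ be as in Lemma~\ref{lem:gates}, and put $\gamma=\Lambda(\kappa_j+16\delta)$.
From~\eqref{eq:delta} we get
\begin{equation}\label{eq:small}
\gamma+20\delta\le\eps_j\le2^{-j-5},\qquad
2^{j+2}\delta^{1/3}+19\delta\le2^{j+5}\delta^{1/3}\le\kappa_{j+1}.
\end{equation}

\emph{Loading $w$.}
In one step $v$ moves by at most $h$.
So until the start of phase $8$ it moves by at most $16\delta$ in total.
Together with Lemma~\ref{lem:gates}(d), this shows that $R(v,p,c)$ is within $\gamma$ of $u$ in phases $3$--$7$.
In phase $3$ we have $g\ge1-2\delta$, and therefore
\[\|w(t+1)-u\|\le\lambda\|w(t)-u\|+(1-\lambda)(\gamma+2\delta).\]
Hence at the start of phase $4$ we have $\|w-u\|\le\gamma+2\delta+4^{-\ell}\le\gamma+3\delta$.
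For the numerical coordinates this bound persists until the start of phase $8$, because each step takes a convex combination of numbers that satisfy it.

\emph{Rounding $w$.}
Consider a control coordinate, and write $w$, $u$ for its entries.
By symmetry assume $u\ge\frac12+2^{-j-4}$.
By~\eqref{eq:small}, $w\ge\frac12+2^{-j-5}$ at the start of phase $4$, and the corresponding coordinate of $R(v,p,c)$ satisfies the same bound in phases $4$--$7$.
Since $\Maj(w)\ge w$ on $[\frac12,1]$, the bound on $w$ persists through these phases.

Put $\sigma=2w-1$, so that $\sigma\ge2^{-j-4}$ at the start of phase $7$.
During this phase $g\le\delta$, so the next value of $\sigma$ satisfies
\[\sigma'\ge\lambda\sigma+(1-\lambda)(1-\delta)\,\frac{\sigma(3-\sigma^2)}2 .\]
Using $1-\sigma(3-\sigma^2)/2=(1-\sigma)^2(2+\sigma)/2$, we obtain
\[
\sigma'\ge\tfrac43\sigma\quad\text{if }\sigma\le\tfrac12,\qquad\qquad
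1-\sigma'\le\tfrac34(1-\sigma)+\delta\quad\text{if }\sigma\ge\tfrac12 .
\]
As $(4/3)^3>2$, after $3(j+3)$ steps we have $\sigma\ge\frac12$, and this remains true.
The number $m$ of remaining steps in the phase exceeds $\log_2(1/\delta)-3j-10$, which is positive.
Thus at the start of phase $8$
\[1-w=\tfrac12(1-\sigma)\le\tfrac14\cdot2^{-m/3}+2\delta\le2^{j+2}\delta^{1/3}+2\delta .\]

\emph{Copying $w$ to $v$.}
The map $\Maj$ does not increase the distance to $0$ or to $1$ when that distance is at most $\frac12$.
So in phases $8$--$15$ the distance between a coordinate of $w$ and the same coordinate of $\hat u$ grows by at most $g$ per step, and by at most $16\delta$ in total.
It therefore stays at most $\rho$, where
\[
\rho=\begin{cases}\gamma+19\delta&\text{for a numerical coordinate,}\\
2^{j+2}\delta^{1/3}+18\delta&\text{for a control coordinate.}\end{cases}
\]
Each step replaces $v$ by a convex combination of $v$ and $w$.
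In phase $11$ the weight of $v$ is at most $\lambda+2\delta\le\frac14$.
Hence, from the start of phase $12$ to the start of the next round, the coordinate of $v$ is within $\rho+4^{-\ell}\le\rho+\delta$ of that of $\hat u$.
By~\eqref{eq:small} this gives the first conclusion.

For the second, a numerical coordinate of $v$ is within $16\delta$ of that of $\hat v$ until the start of phase $8$.
Afterwards it is a convex combination of its value at that time and of numbers within $\eps_j$ of the coordinate of $\hat u$.
\end{proof}

\subsection{The whole run}

Errors in the numerical coordinates are never corrected by the system, so we must check that the program does not amplify them.
Let $o_j$ be the exact content of register $o$ after $j$ steps of the program.

\begin{proposition}\label{prop:run}
There are numbers $\eta_j\le\frac1{64}$ such that $|o(t_{16j})-o_j|\le\eta_j$, and throughout round $j$ the value $o(t)$ is within $\eta_j$ of the interval between $o_j$ and $o_{j+1}$.
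If the program prints infinitely often, then $\eta_j\to0$.
\end{proposition}

\begin{proof}
We first prove by induction that at the start of round $j$
\begin{itemize}
\item the control coordinates of $v$ are within $\kappa_j$ of their exact values after $j$ steps, and
\item every counter coordinate has \emph{relative} error at most $\sum_{i<j}2^{i+1}\eps_i$, which is below $\frac1{16}$.
\end{itemize}
Both statements are clear for $j=0$.
To apply Lemma~\ref{lem:round} we need the bound on the distance from $\frac12$, and only a zero test requires an argument.
Let $\bar b\ge2^{-j}$ be the exact value of the coordinate $b$ of the tested counter.
The actual coordinates satisfy
\begin{align*}
a-\tfrac34b&\ge\big(\tfrac{15}{16}-\tfrac34\cdot\tfrac{17}{16}\big)\bar b=\tfrac9{64}\bar b&&\text{if the counter is zero,}\\
a-\tfrac34b&\le\big(\tfrac{17}{32}-\tfrac34\cdot\tfrac{15}{16}\big)\bar b=-\tfrac{11}{64}\bar b&&\text{otherwise.}
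\end{align*}
By~\eqref{eq:test}, $\tau$ is on the correct side of $\frac12$, at distance at least $2^{-j-4}$.
So the lemma applies, and the next control state is correct.
Each counter coordinate is kept or halved, which preserves its relative error, and is then perturbed by at most $\eps_j$.
Its new exact value is at least $2^{-j-1}$, so the relative error grows by at most $2^{j+1}\eps_j$.
This completes the induction.

Consequently, round $j$ applies the correct instruction to the actual values of $(o,y,z)$ and then perturbs each of them by at most $\eps_j$.
Let $E$ be the sum of the absolute errors in $y$ and $z$.
No instruction increases $E$; for $(y,z):=(y(1-z),1)$ this holds because $z$ is reset.
A print makes the error in $o$ at most $E$, and sets $E$ to zero.
The other instructions do not affect $o$.

Let $i(j)$ be the last but one round before $j$ in which the program prints, or $0$ if there is no such round.
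By the previous paragraph, the error in $o$ is at most $2\sum_{i\ge i(j)}\eps_i$, both before and after the instruction of round $j$ is applied.
In view of the last assertion of Lemma~\ref{lem:round}, we may take
\[\eta_j=3\sum_{i\ge i(j)}\eps_i\le2^{-7}.\]
If there are infinitely many prints, then $i(j)\to\infty$, and so $\eta_j\to0$.
\end{proof}

\section{Limit probabilities}\label{sec:limits}

Call a polynomial \emph{printable} if it is a finite product of factors of the form $1-2^{-a}p^i(1-p)^k$, with $a,i,k\in\mathbb N$.
Starting from $y=z=1$, a program can print such a polynomial.
For each factor it builds $2^{-a}p^i(1-p)^k$ in $z$ and executes $(y,z):=(y(1-z),1)$.

\begin{lemma}\label{lem:dense}
Every continuous $f\colon[0,1]\to[0,1]$ is a uniform limit of printable polynomials.
\end{lemma}

\begin{proof}
We may assume that $f$ is strictly positive.
Then $-\ln f$ is continuous and nonnegative.
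By Bernstein's approximation theorem it is a uniform limit of sums $\sum_{i\le m} c_i\,p^i(1-p)^{m-i}$ with $c_i\ge0$.
So $f$ is a uniform limit of finite products of functions $\exp(-c\,p^i(1-p)^k)$ with $c\ge0$.
Each of these is the uniform limit, as $a\to\infty$, of the printable polynomials $\big(1-2^{-a}p^i(1-p)^k\big)^{\lfloor c2^a\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $k$, search for a printable polynomial $Y_k$ with $|Y_k-f_k|<2^{-k}$ on $[0,1]$.
This condition is decidable, and the search ends by Lemma~\ref{lem:dense}.
We thus obtain effectively a program that prints $Y_0(p),Y_1(p),\ldots$ in turn.
Build its coin system as in Section~\ref{sec:sim}, and let $\varphi$ be the sentence given by Lemma~\ref{lem:realise}.
None of these constructions depends on $p$ or $\pi$.

Fix now $p$ and $\pi$.
After an initial block of zeros, the sequence $(o_j)_j$ lists the values $Y_k(p)$ in order, each a finite positive number of times.
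So it has the same lower and upper limits as $(f_k(p))_k$.
By Proposition~\ref{prop:run} the same is true of $(o(t))_t$, and by Lemma~\ref{lem:realise} of $(P_n(\varphi))_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
For a decidable set $K$, the probability $\prob(T_n\in K)$ is a polynomial in $p$ with rational coefficients.
It is computable from $n$ by summing over finitely many trees.
Theorem~\ref{thm:main} applied to these polynomials gives item~1.

For rational $p$, the number $P_n(\varphi)$ is a rational computable from $n$ and $\varphi$, so its limit, if it exists, is limit-computable.
Conversely, a limit-computable real in $[0,1]$ is the limit of a computable sequence of rationals in $[0,1]$, which we treat as constant polynomials.
This gives item~2.

Both sets in item~3 are in $\Pi^0_3$, by Cauchy's criterion and by the definition of a limit.
For hardness, recall that finiteness of a computably enumerable set is $\Sigma^0_2$-complete.
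Hence it is $\Pi^0_3$-hard to decide whether all members of a uniformly enumerable family $W_0,W_1,\ldots$ are finite.
Enumerate the family so that each step adds at most one new element to at most one set.
Put $f_{2s+1}=1-2^{-m}$ if step $s$ adds an element to $W_m$, and let all other $f_k$ be $1$.
If every $W_m$ is finite, then $f_k\to1$.
Otherwise $\liminf f_k<1=\limsup f_k$.
Theorem~\ref{thm:main} turns this into a reduction to both sets.

For item~4, let $f_k$ be $1$ if a given Turing machine halts within $k$ steps, and $0$ otherwise.
A decidable separating set would decide the halting problem.
\end{proof}

\section{Stochastic branching processes}\label{sec:branching}

A multi-type branching process is given by a generating polynomial $G_A$ for each type $A$.
It has one variable for each type, and nonnegative rational coefficients that sum to $1$.
Let $q_A(n)$ be the probability that generation $n$ is empty when the process starts with one individual of type $A$.
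Then
\[q(0)=0,\qquad q(n+1)=G(q(n)).\]
This orbit is increasing, and its limit is algebraic.
We show that the \emph{differences} between its coordinates can nevertheless follow an arbitrary polynomial recursion, up to positive factors.

\begin{proof}[Proof of Theorem~\ref{thm:extinction}]
Given a Turing machine, consider a program that simulates it, prints $1$ if it halts, and then idles.
Take the orbit of its coin system for $p=\frac12$ and $\lambda=0$.
By Proposition~\ref{prop:run}, the machine runs forever if and only if $\frac12-o(t)\ge0$ for all $t$.

Replace the coordinate $o$ by $\frac12-o$, add a coordinate constantly equal to $1$, and use it to make all updates homogeneous of the same positive degree.
We obtain rational vectors $\zeta(t)$ and a homogeneous polynomial map $H$ with rational coefficients such that
\[\zeta(t+1)=H(\zeta(t)),\qquad \zeta_1(t)=\tfrac12-o(t).\]

The process has two types $i^+$, $i^-$ for each coordinate $i$, and two further types $e^+$, $e^-$.
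An individual of type $e^+$ has no children, and one of type $e^-$ has a single child of type $e^+$.
So $q_{e^+}(n)-q_{e^-}(n)$ is $1$ for $n=1$, and $0$ for all other $n$.

Let $D(q)$ be the vector of differences $q_{i^+}-q_{i^-}$.
Write
\[H_i(D(q))+(q_{e^+}-q_{e^-})\,\zeta_i(0)=U_i(q)-V_i(q),\]
where the polynomials $U_i$, $V_i$ have nonnegative rational coefficients.
The left-hand side vanishes at $q=\mathbf 1$, so $U_i(\mathbf 1)=V_i(\mathbf 1)$.
For a rational $\alpha>0$ define
\[G_{i^+}=\alpha U_i+1-\alpha U_i(\mathbf 1),\qquad G_{i^-}=\alpha V_i+1-\alpha U_i(\mathbf 1).\]
Choose $\alpha$ so small that these are generating polynomials, with an expected number of children at most $\frac12$.
The process is then subcritical.

The added constants cancel in the differences, so
\[D(q(n+1))=\alpha\Big(H\big(D(q(n))\big)+\big(q_{e^+}(n)-q_{e^-}(n)\big)\zeta(0)\Big).\]
Thus $D(q(0))=D(q(1))=0$ and $D(q(2))=\alpha\zeta(0)$.
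By homogeneity, $D(q(t+2))$ is a positive multiple of $\zeta(t)$ for every $t$.
It follows that $q_{1^+}(n)\ge q_{1^-}(n)$ for all $n$ if and only if the machine does not halt.
\end{proof}

\section{Conclusions}

The order in which one evaluates a sentence and passes to the limit matters as much as it possibly could.
If the tree is first grown to infinity, MSO probabilities are algebraic and computable.
If the sentence is evaluated first, every limit behaviour allowed by computability occurs, as soon as the tree branches at all.
In particular, the restriction to increasing and decreasing orbits in~\cite{NPS} is essential: monotonicity of the iterated map alone gives no control over limit probabilities.

Our method leaves two questions open.
It uses set quantifiers to evaluate Boolean formulae of unbounded depth, so it says nothing about first-order logic with the ancestor relation.
Also, our clock oscillates forever, even when $P_n(\varphi)$ converges.
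We do not know which limits can occur when the whole distribution of the states of a deterministic bottom-up automaton is required to converge.

\end{document}
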